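# UNIVERSALITY IN BALIAN'S MAXIMUM ENTROPY ENSEMBLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balian's ensemble is the random matrix ensemble of least information with a prescribed mean level density $\rho$. We prove that its level statistics are universal. If $\beta\le2$ and $\log\rho\in H^{1/2}$, or if $\beta$ is arbitrary and $\rho$ is positive and $C^4$, we find its information up to $o(1)$ and its law up to $o(1)$ in total variation. The unfolded levels then converge to the Sine$_\beta$ process at every energy. The spacing distribution is universal for all $\beta>0$ and every density of finite entropy.

## 1 Introduction

Random matrix theory is used when almost nothing is known about a Hamiltonian. What is usually known is its symmetry class and its mean level density. One removes the density by unfolding the spectrum, and compares what is left with a Gaussian or circular ensemble.

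The review of Forrester, Snaith and Verbaarschot [1] is a historical survey and contains no theorem to sharpen. It does single out two ideas behind this practice. The first is that the ensemble should express our ignorance, which Balian made into a variational principle. The second is that local correlations are universal. Here we derive the second from the first: the least informative ensemble with a given level density has universal fluctuations, however rough that density is.

We begin with the history of the question and then state two theorems. Their proofs occupy the remaining sections.

## 2 History of the Maximum Entropy Approach

Dyson [2] applied information entropy to spectra in 1962. In 1968 Balian [3] proposed to choose the ensemble of least information compatible with the known constraints. He recovered the classical ensembles and treated the case of a given eigenvalue density, where Lagrange multipliers produce a log-gas in an external potential. This construction was later used in quantum transport [4].

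Rigorous work on universality prescribes the potential instead of the density. For $\beta=2$ we mention [5, 6]. The bulk limit Sine$_\beta$ for general $\beta$ was constructed in 2009 [7, 8], and the two constructions agree [9]. Its universality for regular potentials was proved in [10, 11], and new proofs appeared in 2026 [12, 13]. These theorems do not cover Balian's ensemble. Its potential depends on $N$, is defined only implicitly, and comes with no regularity estimates.

A variational approach began with Leblé and Serfaty [14]. Erbar, Huesmann and Leblé [15] used displacement convexity to show that Sine$_\beta$ is the only stationary minimizer of the free energy. Assiotis [16] proved a related uniqueness theorem by cyclic averaging and a transport inequality. Our Lemma 7 is a version of the theorem of [15], proved in the form that we need. Free energies at fixed density are also studied in classical density functional theory, where Jex, Lewin and Madsen [17] obtained the leading order for short range forces.

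The Weil–Petersson class enters the constant term of the free energy of a log-gas on a curve, with a prescribed potential [18, 19]. Fan and Sung [20] showed that it consists of the quasisymmetric maps under which the log-correlated Gaussian field is quasi-invariant. That is the Gaussian counterpart of the contiguity in Theorem 1.

## 3 The Results

Let $\mathbb T=\mathbb R/\mathbb Z$ and $g(x)=-\log|2\sin\pi x|$. The circular $\beta$ ensemble $Q_N$ has density
$$Z_N^{-1}\exp\Big(-\frac\beta2\sum_{i\ne j}g(x_i-x_j)\Big),\qquad Z_N=\frac{\Gamma(1+\beta N/2)}{\Gamma(1+\beta/2)^N}.$$
On the scale of the mean spacing it converges to Sine$_\beta$ [7], which we normalize to unit density. This process is tail trivial [21], and hence ergodic. We write $H(\cdot|\cdot)$ for relative entropy.

For a probability density $\rho$ on $\mathbb T$ put
$$s=\int\rho\log\rho,\qquad U=g*\rho,\qquad I=\int U\rho .$$
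*Balian's ensemble* $P_N$ minimizes $H(P|Q_N)$ among symmetric laws on $\mathbb T^N$ with one-point marginal exactly $\rho$. We call the minimum $\mathcal F_N$.

Since $g$ is bounded below and $e^{g/2}$ is integrable, $H(P|Q_N)$ is finite exactly when $H(P|dx)$ is. So the problem is solvable if and only if $s<\infty$, which we assume throughout. Then $U$ is bounded, by the entropy inequality. The minimizer exists by compactness and is unique by strict convexity.

The unfolded levels are $y_j=F(x_j)$, where $F(x)=\int_0^x\rho$. We denote their law under $P$ by $\hat P$.

**Theorem 1.** *Assume either (a) $0<\beta\le2$ and $\log\rho\in H^{1/2}(\mathbb T)$, or (b) $\beta>0$ and $\rho$ is positive and $C^4$. Let $W$ be the quadratic form in the power sums, and $b$ the operator, defined in (3) below. As $N\to\infty$:*

*(i) The minimal information is*
$$\mathcal F_N=\frac\beta2N^2I+\Big(1-\frac\beta2\Big)Ns+o(1).$$

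*(ii) If $\tilde Q_N$ is the probability measure proportional to $e^{-W}Q_N$, then $H(\hat P_N|\tilde Q_N)\to0$. The laws $\hat P_N$ and $Q_N$ are mutually contiguous, and $H(\hat P_N|Q_N)\to2\|b\|_{HS}^2$.*

*(iii) For every sequence $a_N\in\mathbb T$, the point process $\{N(y_j-a_N)\}$ under $\hat P_N$ converges in law to Sine$_\beta$.*

Under (a), both $\rho$ and $1/\rho$ may be unbounded on every arc. Part (i) says that the gradient correction that one might expect at order one is absent. As a check, when $\rho$ is a Poisson kernel the map $F$ is Möbius, $\hat P_N=Q_N$, and (i) is exact.

**Theorem 2.** *Let $\beta>0$ and $s<\infty$. For every $k$, the empirical distribution of $k$ consecutive unfolded spacings, in units of $1/N$, converges weakly in probability under $P_N$ to the law of $k$ consecutive spacings of Sine$_\beta$.*

Hermitian matrices are included. With $\lambda=-\cot\pi x$, the function $\log|\lambda-\lambda'|$ differs from $-g(x-x')$ by one-body terms, whose means are fixed by the constraint. Theorem 2 therefore holds for every level density on $\mathbb R$ with finite entropy and finite mean of $\log(1+\lambda^2)$. Examples are the semicircle, densities with infinitely many bands, and the uniform density on a Cantor set of positive measure.

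We do not prove that $\log\rho\in H^{1/2}$ is necessary for contiguity, or that it suffices when $\beta>2$. Theorem 2 concerns spectral averages only.

## 4 Unfolding

Let $\phi$ be the generalized inverse of $F$, extended by $\phi(y+1)=\phi(y)+1$. It may have jumps. Almost everywhere $\phi'=1/(\rho\circ\phi)$, so $\log\phi'\in L^1$ and $\int\log\phi'=-s$. Define
$$G(y,y')=g(\phi(y)-\phi(y'))-g(y-y'),\qquad \kappa(r)=\int_0^1g(\phi(y+r)-\phi(y))\,dy .$$
The map $P\mapsto\hat P$ is a bijection onto the symmetric laws with uniform marginals. It satisfies $H(P|dx)=H(\hat P|dy)+Ns$. For laws of finite entropy this gives
$$H(P|Q_N)=H(\hat P|Q_N)+Ns+\frac\beta2\,\mathbb E_{\hat P}\sum_{i\ne j}G(y_i,y_j).\tag1$$

**Lemma 1.** *The even function $\kappa-g$ is bounded, and it tends to $s$ at $0$.*

*Proof.* Put $\Delta_r(y)=\phi(y+r)-\phi(y)$ for $0<r\le1/2$. Then $\int\Delta_r=r$. By absolute continuity of $F$, $\Delta_r$ is bounded away from $1$. Hence $g(\Delta_r)=-\log(2\pi\Delta_r)+O(\Delta_r)$. We have $\Delta_r/r\to\phi'$ almost everywhere, and by Jensen's inequality
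$$\frac1r\int_y^{y+r}\log\phi'\le\log\frac{\Delta_r(y)}r\le2\sqrt{\Delta_r(y)/r}.$$
Both bounds are uniformly integrable in $y$. So $\int\log(\Delta_r/r)$ is bounded and tends to $-s$. ∎

## 5 The Constant Term

In this section we prove Theorem 1.

**The quadratic form.** For a signed measure $\nu$ of mass zero, put
$$\xi_k(\nu)=\sqrt{\frac{\beta}{2k}}\int e^{2\pi iky}\,d\nu(y),\qquad k\ge1.\tag2$$
For smooth $\nu$ we have $\frac\beta2\iint g\,d\nu\,d\nu=|\xi|^2$. Define a real-linear map on $\ell^2$ by $S\xi(\nu)=\xi(\phi_*\nu)$, and write $S\xi=a\xi+b\bar\xi$. On primitives of $\nu$, it is the composition operator $h\mapsto h\circ F$ on $H^{1/2}/\mathbb R$.

We use three known facts.

- An absolutely continuous circle homeomorphism $F$ with $\log F'\in H^{1/2}$ is in the Weil–Petersson class, and in particular quasisymmetric [22].
- For quasisymmetric $F$, the operator $S$ is bounded, has a bounded inverse, and preserves $\operatorname{Im}\langle\cdot,\cdot\rangle$ [23].
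- For Weil–Petersson $F$, the operator $b$ is Hilbert–Schmidt [24].

The second fact, applied to $\xi$ and $i\xi$, gives $|a\xi|^2-|b\bar\xi|^2=|\xi|^2$. Therefore
$$W(\xi):=|S\xi|^2-|\xi|^2=2|b\bar\xi|^2+2\operatorname{Re}\langle a\xi,b\bar\xi\rangle .\tag3$$
For smooth $\nu$ this equals $\frac\beta2\iint G\,d\nu\,d\nu$.

By a *form* we mean $q(\xi)=\langle\xi,A\xi\rangle+\operatorname{Re}\xi^TB\xi$, with $A$ Hermitian and $B$ symmetric. Its norm is $\|q\|=\|A\|_1+\|B\|_{HS}$. By (3), $\|W\|<\infty$. Let $W_K$ be $W$ with each $\xi_k$ replaced by $(1-k/K)_+\xi_k$. Then $\|W-W_K\|\to0$.

From now on $\nu=\sum_j\delta_{y_j}-N\,dy$. Under the law $\gamma$, the $\xi_k$ are independent standard complex Gaussians.

**Comparison with the Gaussian field.** The next lemma uses the Jack polynomial method of Jiang and Matsumoto [25]. Bounds of this kind for linear statistics go back to Johansson [26].

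**Lemma 2.** *Let $\Psi$ be a holomorphic polynomial in finitely many $\xi_k$. Then $\mathbb E_{Q_N}|\Psi|^2\to\mathbb E_\gamma|\Psi|^2$ and*
$$\mathbb E_{Q_N}|\Psi(\xi)|^2\le\mathbb E_\gamma|\Psi(D\xi)|^2 .$$
*Here $D$ is the identity if $\beta\le2$, and $(D\xi)_k=e^{Ck\log N/N}\xi_k$ with $C=C(\beta)$ if $\beta>2$.*

*Proof.* Put $\alpha=2/\beta$, and regard $\Psi$ as a symmetric function with power sums $\sqrt{\alpha k}\,\xi_k$. The Jack polynomials $J_\lambda$ are orthogonal under both measures. They vanish under $Q_N$ if $\lambda$ has more than $N$ rows. Otherwise [27, VI.10],
$$\frac{\mathbb E_{Q_N}|J_\lambda|^2}{\mathbb E_\gamma|J_\lambda|^2}=\prod_{(i,j)\in\lambda}\Big(1+\frac{1-\alpha}{N-i+j\alpha}\Big).$$
This tends to $1$, and it is at most $1$ if $\alpha\ge1$. If $\alpha<1$, its logarithm is at most $\sum_i\lambda_i/(N-i+\alpha)$. By Chebyshev's sum inequality this is $O(|\lambda|\log N/N)$. Since $J_\lambda$ is homogeneous of degree $|\lambda|$, the factor is absorbed by $D$. ∎

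By polarization all mixed moments converge. So finitely many $\xi_k$ converge jointly in law to $\gamma$.

**Lemma 3.** *Let $q$ be a form in finitely many $\xi_k$. If $\beta>2$, suppose that only $k\le N/\log N$ occur. Then*
$$\mathbb E_{Q_N}\exp\big(|q|/(C\|q\|)\big)\le4,\qquad C=C(\beta).$$
*The same holds under $\gamma$ for every form of finite rank. Also, for fixed $K$ and $0<\theta<1$,*
$$\limsup_N\mathbb E_{Q_N}\exp\Big(\theta\sum_{k\le K}|\xi_k|^2\Big)\le(1-\theta)^{-K}.$$

*Proof.* The inequality of Lemma 2 extends to entire $\Psi$. Indeed, $\xi$ is bounded under $Q_N$, and the homogeneous parts of $\Psi$ are orthogonal under $\gamma$. If $z$ is a standard complex Gaussian vector, then
$$e^{\pm q(\xi)}\le e^{\langle\xi,|A|\xi\rangle\pm\operatorname{Re}\xi^TB\xi}=\mathbb E_z\big|\exp\big(z^T|A|^{1/2}\xi\pm\tfrac12\xi^TB\xi\big)\big|^2 .$$
So the $Q_N$-mean of the middle expression is at most its $\gamma$-mean with $D\xi$ in place of $\xi$. On the modes that occur, $D$ is bounded independently of $N$. By the Cauchy–Schwarz inequality the Gaussian mean is at most
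$$\det(1-2A')^{-1/2}\det(1-4B'^*B')^{-1/4},\qquad A'=D|A|D,\quad B'=DBD .$$
This is at most $2$ when $\|q\|$ is small enough, which gives the first claim. The last claim is the case where $B=0$ and $A$ is $\theta$ times a projection. ∎

We can now define $W$ as a random variable. Under $\gamma$, and under $Q_N$ in case (a), it is the limit of $W_K$, which exists by Lemma 3.

In case (b) we have $G\in C^4(\mathbb T^2)$, and we set $W=\frac\beta2\iint G\,d\nu\,d\nu$. The Fourier coefficients of $G$ of order greater than $R$ have absolute sum $O(R^{-3})$, and $|\hat\nu|\le N$. So the modes above $N/\log N$ contribute $O(N^{-1}\log^3N)$ to $W-W_K$. Lemma 3 applies to the other modes.

In both cases Jensen's inequality now gives
$$\lim_{K\to\infty}\limsup_{N\to\infty}\mathbb E_{Q_N}e^{\lambda|W-W_K|}=1\qquad\text{for every }\lambda>0.\tag4$$

**Lemma 4.** *For some $p>1$, $\limsup_N\mathbb E_{Q_N}e^{-pW}<\infty$. Moreover*
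$$\tilde Z_N:=\mathbb E_{Q_N}e^{-W}\to\mathbb E_\gamma e^{-W}=1,\qquad\mathbb E_\gamma[We^{-W}]=-2\|b\|_{HS}^2 .$$

*Proof.* Since $S^{-1}$ is bounded, $-W_K\le(1-\delta)\sum_{k\le K}|\xi_k|^2$ for some $\delta>0$ independent of $K$. Lemma 3, (4) and Hölder's inequality give the first claim. They also give
$$\lim_K\limsup_N\mathbb E_{Q_N}|e^{-W}-e^{-W_K}|=0,\tag5$$
and the same statements under $\gamma$. Hence $\tilde Z_N\to\mathbb E_\gamma e^{-W}$.

Let $S^t$ be the real transpose. The operator $S^tS$ is positive and symplectic, and it differs from the identity by a compact operator. If $e$ is an eigenvector with eigenvalue $\lambda$, then $ie$ is one with eigenvalue $1/\lambda$. So there is a complex orthonormal basis in which, with coordinates $\zeta_j+i\zeta_j'$,
$$W=\sum_j\big[(\lambda_j-1)\zeta_j^2+(\lambda_j^{-1}-1)\zeta_j'^2\big].$$
The partial sums converge to $W$ in the norm $\|\cdot\|$, so by Lemma 3 we may compute term by term. The $\zeta_j,\zeta_j'$ are independent with variance $1/2$. Each term contributes the factor $\lambda_j^{-1/2}\lambda_j^{1/2}=1$ to $\mathbb E_\gamma e^{-W}$. Similarly,
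$$\mathbb E_\gamma[We^{-W}]=-\tfrac12\sum_j(\lambda_j+\lambda_j^{-1}-2)=-\mathbb E_\gamma W .$$
By (3), $\mathbb E_\gamma W=2\|b\|_{HS}^2$. ∎

**Lemma 5.** *If $P$ has marginal $\rho$ and finite entropy, then*
$$H(P|Q_N)=\frac\beta2N^2I+\Big(1-\frac\beta2\Big)Ns+H(\hat P|Q_N)+\mathbb E_{\hat P}W .$$

*Proof.* Let $G_K$ be the Fejér mean of $G$ in both variables, so that $W_K=\frac\beta2\iint G_K\,d\nu\,d\nu$. The marginals of $\hat P$ are uniform and $\iint G=I$. Therefore
$$\frac2\beta\mathbb E_{\hat P}W_K=\mathbb E_{\hat P}\sum_{i\ne j}G_K(y_i,y_j)+N\int G_K(y,y)\,dy-N^2I .$$
Fix $N$ and let $K\to\infty$. The left side tends to $\frac2\beta\mathbb E_{\hat P}W$. In case (a) this follows from Lemma 3 and the entropy inequality, and in case (b) from uniform convergence.

The diagonal integral is the mean of $\kappa-g$ against the convolution square of the Fejér kernel. By Lemma 1 it tends to $s$.

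Finally, $\rho\in L^2$ by the John–Nirenberg inequality, so $e^{|G|/4}$ is integrable. The two-point marginal of $\hat P$ lies in $L\log L$, and its Fejér means converge in that space. So the pair sum converges to the one in (1), and the lemma follows. ∎

**Proof of (i).** By Lemma 5, $\hat P_N$ minimizes
$$H(\hat P|Q_N)+\mathbb E_{\hat P}W=H(\hat P|\tilde Q_N)-\log\tilde Z_N\tag6$$
over laws with uniform marginals. By Lemma 4 the minimum is at least $-o(1)$. We need a competitor whose marginals are exactly uniform.

Fix $\varepsilon>0$. Truncating $e^{-W_K}$ above and below, and normalizing, gives a continuous even function $\psi(\xi_1,\dots,\xi_K)$. It is bounded between positive constants, and for large $K$ and mild enough truncation
$$\mathbb E_\gamma\psi=1,\qquad\mathbb E_\gamma[\psi\log\psi+\psi W]<\varepsilon .$$
A rotation of all levels by $\theta$ multiplies $\xi_k$ by $e^{2\pi ik\theta}$. Replace $\psi$ by its Fejér mean of order $M$ with respect to this action. For large $M$ all the listed properties persist. In addition, rotation invariance now gives $\mathbb E_{Q_N}[\psi\xi_k]=0$ for all $k>M$.

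For $k\le M$, evenness gives $\mathbb E_{Q_N}[\psi\xi_k]\to\mathbb E_\gamma[\psi\xi_k]=0$. Put
$$\chi_k=\frac{\xi_k}{1+|\xi_k|},\qquad c_k=\frac{\mathbb E_{Q_N}[\psi\xi_k]}{\mathbb E_{Q_N}[\bar\chi_k\xi_k]},\qquad\psi_N=\frac{\psi-2\operatorname{Re}\sum_{k\le M}c_k\bar\chi_k}{\mathbb E_{Q_N}\psi}.$$
Then $c_k\to0$, so $\psi_N\to\psi$ uniformly, and $\psi_N>0$ for large $N$. By rotation invariance, $\mathbb E_{Q_N}\psi_N=1$ and $\mathbb E_{Q_N}[\psi_N\xi_k]=0$ for every $k\ge1$. Thus $\psi_NQ_N$ has uniform marginals.

By Lemma 2 and (4), the value of (6) at $\psi_NQ_N$ is less than $\varepsilon$ for large $N$. So the minimum tends to zero, which is (i).

**Proof of (ii).** From (6) we get $H(\hat P_N|\tilde Q_N)\to0$. By Pinsker's inequality the two laws merge in total variation. Under $Q_N$ the density $e^{-W}/\tilde Z_N$ is uniformly integrable and its logarithm is tight, which gives mutual contiguity.

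By Lemma 3, (4) and Lemma 4, $W$ has an exponential moment under $\tilde Q_N$ that is bounded for large $N$. The entropy inequality then makes $W$ uniformly integrable under $\hat P_N$. Hence
$$H(\hat P_N|Q_N)=-\mathbb E_{\hat P_N}W+o(1)\to-\mathbb E_\gamma[We^{-W}]=2\|b\|_{HS}^2 .$$

**Proof of (iii).** Let $X=\{N(y_j-a_N)\}+N\mathbb Z$, and let $f$ be a bounded continuous function of configurations. By (ii) and (5), it suffices to show that
$$\mathbb E_{Q_N}[\psi f(X)]\to\mathbb E_\gamma\psi\cdot\mathbb E_{\mathrm{Sine}_\beta}f$$
for bounded Lipschitz functions $\psi$ of finitely many $\xi_k$.

A rotation by $u/N$ preserves $Q_N$, shifts $X$ by $u$, and changes $\psi$ by $O(u/N)$ in $L^1$. So for fixed $\ell$ we may replace $f(X)$ by $\ell^{-1}\int_0^\ell f(X-u)\,du$. Let $N\to\infty$ and then $\ell\to\infty$. By ergodicity of Sine$_\beta$, this average approaches $\mathbb E_{\mathrm{Sine}_\beta}f$ in $L^1$. This completes the proof of Theorem 1. ∎

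## 6 Arbitrary Densities

For general $\rho$ the operator $S$ need not be bounded. We prove Theorem 2 by writing the energy as an integral of number variances against a positive measure.

**The energy in terms of arcs.** For $0<r\le1/2$,
$$g(r)=\int_0^{1/2}\big[(t-r)_+-t^2\big]g''(t)\,dt,\qquad g''(t)=\frac{\pi^2}{\sin^2\pi t}.$$
Indeed, both sides have the same second derivative, zero derivative at $1/2$, and mean zero.

Let $L$ be the measure $g''(x_2-x_1)\,dx_1dx_2$ on arcs $A=(x_1,x_2]$, with complementary arcs identified. The formula says that
$$g(x-x')=\int(1_A(x)-|A|)(1_A(x')-|A|)\,L(dA),$$
which is a form of Douglas's formula for the $H^{1/2}$ norm. The integral of the absolute value is at most $g(x-x')+C$, and $U$ is bounded. Fubini's theorem therefore gives, with $\mu=\rho\,dx$,
$$g(x-x')-U(x)-U(x')+I=\int(1_A(x)-\mu(A))(1_A(x')-\mu(A))\,L(dA).\tag7$$

From each complementary pair keep the arc of smaller $\mu$-mass, splitting ties equally. Discard arcs of mass zero. Let $\hat L$ be the image under $F$ of what remains, and let $m$ be the image of $\hat L$ under the length $t\in(0,1/2]$. Putting $x=\phi(y)$, $x'=\phi(y+r)$ in (7) and integrating over $y$ gives
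$$\kappa(r)=I+\int\big[(t-r)_+-t^2\big]\,m(dt).\tag8$$

Thus $\kappa$ is convex and $\kappa''=m$. Put $m_N(B)=m(B/N)/N$. Derivatives of convergent convex functions converge wherever the limit is differentiable, so Lemma 1 gives
$$m_N([u,\infty))\to1/u,\qquad m_N([u,\infty))\le C/u.\tag9$$

Define $e(n,u)=n(n-1)$ for $u\le1$ and $e(n,u)=(n-u)^2$ for $u>1$. With $n(A)$ the number of unfolded levels in $A$, put
$$\mathcal E_N(\hat P)=\frac1N\int\mathbb E_{\hat P}\,e(n(A),N|A|)\,\hat L(dA),\qquad\Phi_N(\hat P)=\frac{H(\hat P|dy)}N+\frac\beta2\mathcal E_N(\hat P).$$
Summing (7) over pairs and taking expectations gives $\mathbb E_P\sum_{i\ne j}g(x_i-x_j)=N\mathcal E_N(\hat P)+d_N$, where
$$d_N=N(N-1)\Big(I-\int_{t\le1/N}t^2\,dm\Big)-N\int_{t>1/N}t(1-t)\,dm .$$
By (8), and then by (9) and Lemma 1,
$$\begin{aligned}d_N&=N^2I-N\kappa(1/N)-m(t>1/N)-N^2\int_{t\le1/N}t^2\,dm\\&=N^2I-N\Big(\log\frac N{2\pi}+s+2+o(1)\Big).\end{aligned}\tag{10}$$
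Stirling's formula for $Z_N$ now yields
$$H(P|Q_N)=\frac\beta2N^2I+\Big(1-\frac\beta2\Big)Ns+N\big(\Phi_N(\hat P)-c_\beta+o(1)\big).\tag{11}$$
Here $c_\beta=\log\Gamma(1+\frac\beta2)+\frac\beta2(3-\log\pi\beta)$, and the $o(1)$ does not depend on $P$. In particular $\hat P_N$ minimizes $\Phi_N$.

**Passing to the limit.** For a stationary point process $\Pi$ on $\mathbb R$, define
$$h(\Pi)=\sup_\ell\frac1\ell H(\Pi_{[0,\ell)}|\mathrm{Poisson}),\qquad w(u)=\mathbb E_\Pi\,e(n([0,u)),u),\qquad\mathcal E(\Pi)=\int_0^\infty\frac{w(u)}{u^2}du .$$
To a law $\hat P$ on $\mathbb T^N$ attach the process $X_N=\{N(y_j-\theta)\}+N\mathbb Z$, with $\theta$ uniform and independent. These processes are stationary with intensity one, and hence tight.

**Lemma 6.** *If $X_N$ converges in law to $\Pi$ along a subsequence, then along it*
$$h(\Pi)\le\liminf H(\hat P|dy)/N,\qquad\mathcal E(\Pi)\le\liminf\mathcal E_N(\hat P).$$
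*The second inequality also holds with $u$ restricted to any $[\eta,R]$ on both sides.*

*Proof.* On the circle of length $N$, the configuration has entropy $H(\hat P|dy)+O(\log N)$ relative to the unit Poisson process. Superadditivity over $\lfloor N/\ell\rfloor$ disjoint arcs, convexity and lower semicontinuity give the first claim.

For the second, parametrize arcs as $(y,y+u/N]$. Since $g''(t)\ge t^{-2}$ and $d\phi\ge\phi'dy$,
$$\frac1N\hat L\ge J_N(y,u)\frac{dy\,du}{u^2},\qquad J_N=\frac{\phi'(y)\phi'(y+u/N)\,(u/N)^2}{\Delta_{u/N}(y)^2}.$$
Because $0<\phi'<\infty$ almost everywhere, $J_N\to1$ in measure on $\mathbb T\times[\eta,R]$. Replace $J_N$ by $\min(J_N,1)$ and $e$ by $\min(e,M)$, and let $N\to\infty$. Then let $M\to\infty$, $\eta\to0$ and $R\to\infty$. ∎

Fix a bounded function $f$ of $k$ spacings that is Lipschitz in their logarithms. Such functions determine weak convergence. For $n$ points on $\mathbb T$, let $A_n$ be the cyclic average of $f$ over consecutive spacings, in units of $1/n$. For a configuration on $\mathbb R$, let
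$$B_\ell=\frac1\ell\sum_{x\in[0,\ell)}f(\text{the }k\text{ spacings after the point }x),\qquad\sigma=\mathbb E_{\mathrm{Sine}_\beta}B_1 .$$

**Lemma 7.** *If $h(\Pi)$ and $\mathcal E(\Pi)$ are finite, then $\Pi$ has intensity one and $h(\Pi)+\frac\beta2\mathcal E(\Pi)\ge c_\beta$. If equality holds, then $\mathbb E_\Pi|B_\ell-\sigma|\to0$ as $\ell\to\infty$.*

*Proof. Number variance.* Let $v(u)=\mathbb E(n([0,u))-u)^2$. Averaging the bound $v(u)\le2v(u')+2v(u-u')$ over $u'$ gives
$$v(u)\le\frac{12}u\int_{u/3}^{2u/3}v .\tag{12}$$
Since $\mathcal E(\Pi)<\infty$, it follows that $v(u)=o(u)$ at infinity. So the intensity is one. On $(0,1]$ the function $w$ is increasing, so finiteness of $\mathcal E(\Pi)$ also gives $\mathbb E\,n([0,u))^2\le Cu$ there.

*Wrapping a block.* Let $n=n([0,\ell))$. Dividing the positions by $\ell$ gives points $z_1,\dots,z_n\in\mathbb T$. Let $\Pi^{\ell,n}$ be their symmetrized law given $n$. We claim that
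$$\mathbb E\,H(\Pi^{\ell,n}|Q_n)\le\ell\Big(h(\Pi)+\frac\beta2\mathcal E(\Pi)-c_\beta+o(1)\Big).\tag{13}$$

Apply (7) with $\rho=1$ and arcs $A=(z,z+t]$. The mean of $n(A)$ over $z$ is $nt$, so $\int(n(A)-nt)^2dz\le\int(n(A)-\ell t)^2dz$. This gives
$$\sum_{i\ne j}g(z_i-z_j)\le\int_0^{1/2}\!\!\int_{\mathbb T}e(n(A),\ell t)\,dz\,g''(t)\,dt-n(n-1)\int_0^{1/\ell}t^2g''-n\int_{1/\ell}^{1/2}t(1-t)g'' .$$
We have $\mathbb En=\ell$ and $\operatorname{Var}n=o(\ell)$. By (10) with $\rho=1$ and $\ell$ in place of $N$, the last two terms have mean $-\ell(\log\frac\ell{2\pi}+2+o(1))$.

In the first term put $u=\ell t$, so that $g''(t)\,dt\le\frac{\pi^2}4\ell\,du/u^2$. By dominated convergence, the arcs that avoid $0$ contribute at most $\ell(\mathcal E(\Pi)+o(1))$ to the mean.

The arcs that contain $0$ form a fraction $u/\ell$ of all arcs of their length. Each comes from two intervals of length at most $u$. On them the mean of $e$ is $O(u)$ everywhere and $o(u)$ at infinity. They contribute $o(\ell)$.

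By the chain rule, $\mathbb EH(\Pi^{\ell,n}|dz)\le\ell h(\Pi)$. Also $\mathbb E\,n\log n\le\ell\log\ell+o(1)$, which bounds $\mathbb E\log Z_n$ through Stirling's formula. Adding these estimates gives (13). Its left side is nonnegative, so the asserted inequality follows.

*Concentration under $Q_n$.* We use the Prékopa–Leindler inequality in the manner of Maurey [28]. For $n\ge3$, the cyclic gaps $d_1,\dots,d_n$ have a density $e^{-V}$ on the simplex. Each pair interaction is convex in the gaps, and $g''(t)\ge t^{-2}$. So $V+\beta\sum_i\log d_i$ is convex, and
$$V\Big(\frac{d+d'}2\Big)\le\frac{V(d)+V(d')}2-\beta\sum_i\log\cosh\Big(\frac12\log\frac{d_i}{d_i'}\Big).$$

If $|A_n(d)-A_n(d')|\ge\varepsilon$, then $\sum_i\min(1,|\log(d_i/d_i')|)\ge c\varepsilon n$. By the Cauchy–Schwarz inequality, the subtracted term is then at least $\delta n$ for some $\delta>0$ independent of $n$. By the Prékopa–Leindler inequality, two sets on which the values of $A_n$ differ by at least $\varepsilon$ have probabilities with product at most $e^{-2\delta n}$. So $A_n$ concentrates exponentially about its median.

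Moreover $\mathbb E_{Q_n}A_n=\mathbb EB_1(X_n)\to\sigma$. Here $B_1$ is almost surely continuous under the limit law, and it is dominated by a multiple of $n([0,1))$. These counts are uniformly integrable, because they converge in law and their means converge. Thus, for large $n$,
$$Q_n(|A_n-\sigma|>2\varepsilon)\le4e^{-2\delta n}.$$

*The case of equality.* Now the right side of (13) is $o(\ell)$, and $n/\ell\to1$ in $L^2$. The entropy inequality and the last bound show that $A_n\to\sigma$ in probability for the wrapped block. Finally, $B_\ell$ differs from $A_n$ only by $k$ boundary terms and by rescalings by the factor $n/\ell$. So $B_\ell\to\sigma$ in $L^1$. ∎

**Lemma 8.** *For every $\rho$ of finite entropy, $\Phi_N(Q_N)\to c_\beta$.*

*Proof.* Let $w_N(u)=\mathbb E_{Q_N}e(n([0,u/N)),u)$. By rotation invariance, $\mathcal E_N(Q_N)=\int w_N\,dm_N$. Write $m_N^0$ for $m_N$ in the case $\rho=1$, where the lemma is immediate from (11).

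In that case Lemmas 6 and 7, applied with $\Pi=\mathrm{Sine}_\beta$, force $\int w_N\,dm_N^0\to\mathcal E(\Pi)$. The restricted form of Lemma 6 then gives
$$\lim_{\eta\to0,\;R\to\infty}\ \limsup_N\int_{(0,N/2)\setminus[\eta,R]}\frac{w_N(u)}{u^2}\,du=0 .$$

For general $\rho$ we use the bound in (9). Monotonicity of $w_N$ near zero and a dyadic decomposition give the first estimate below. The inequality (12), which also holds under $Q_N$, gives the second:
$$\int_{(0,\eta]}w_N\,dm_N\le C\int_0^{2\eta}\frac{w_N}{u^2}\,du,\qquad\int_{u>R}w_N\,dm_N\le C\int_{R/3}^{N/2}\frac{w_N}{u^2}\,du .$$
So the tails are negligible for $m_N$ as well.

The functions $w_N$ on $[\eta,1]$ and $w_N+u^2$ on $(1,R]$ are increasing and uniformly bounded. By (9), the distribution functions of $m_N$ and $m_N^0$ on $[\eta,R]$ converge uniformly to the same limit. Integration by parts gives $\int_{[\eta,R]}w_N\,d(m_N-m_N^0)\to0$. The entropy term of $\Phi_N(Q_N)$ does not depend on $\rho$, so the lemma follows. ∎

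**Proof of Theorem 2.** By minimality and Lemma 8, $\Phi_N(\hat P_N)\le c_\beta+o(1)$. By Lemma 6, every limit point $\Pi$ of the associated processes $X_N$ gives equality in Lemma 7.

For each $\ell$, the empirical average $A_N$ is exactly the mean of $B_\ell(X_N)$ over $\theta$. The functional $B_\ell$ is $\Pi$-almost surely continuous, because $\Pi$ is simple and has infinitely many points on each half-line. It is uniformly integrable, because $\Pi$ has intensity one. Along the subsequence, therefore,
$$\limsup_N\mathbb E_{\hat P_N}|A_N-\sigma|\le\mathbb E_\Pi|B_\ell-\sigma| .$$
The right side tends to zero as $\ell\to\infty$. Every subsequence has a further subsequence of this kind, so $A_N\to\sigma$ in $L^1$. ∎
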